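# Rigidity of closed $C^{1,\alpha}$ hypersurfaces in space forms without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Shen proved that isometric closed star-shaped $C^2$ hypersurfaces of the space form $N^{n+1}(K)$ with normalized scalar curvature greater than $K$ are congruent, provided they lie in hemispheres when $K=1$. For $n\ge3$ we remove the star-shapedness and hemisphere assumptions, require only one sectional curvature greater than $K$ at each point, and lower the regularity to $C^{1,\alpha}$ with $\alpha>2/3$. For smooth metrics we prove a rigidity theorem in the same class with no curvature hypothesis. It shows that closed hypersurfaces of Euclidean space, hyperbolic space or a hemisphere admit no bendings, and it characterizes the rigid simply connected ones.

## 1. Introduction

Throughout, $n\ge3$ and $2/3<\alpha<1$. We write $M$ for a closed connected $n$-manifold and $N=N^{n+1}(K)$ for the simply connected space form of curvature $K\in\{-1,0,1\}$. A *hyperplane* is a complete totally geodesic hypersurface of $N$. Immersions $f,\tilde f:M\to N$ are *congruent* if $\tilde f=A\circ f$ for an isometry $A$ of $N$.

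### Previous results

Besides the theorem of Guan and Shen [GS] quoted in the abstract, the best results I know are of three kinds.

1. **Classical regularity.** Sacksteder [S] (see also [DT]) proved that a smooth closed hypersurface of dimension $n\ge3$, or $n\ge4$ if $K=1$, is rigid among smooth immersions if its totally geodesic points do not disconnect it. In these dimensions this already covers the smooth case of [GS]. Florit and Guimarães [FG] extend the theory to higher codimension. These arguments need a pointwise second fundamental form.

2. **Convex hypersurfaces.** Isometric closed convex hypersurfaces are congruent with no regularity assumption. This is due to Pogorelov [Po] for surfaces, and to Senkin and Borisenko in higher dimensions (see [B]). Both hypersurfaces are assumed convex.

3. **Below $C^2$, without assuming convexity.** Borisov [Bo] proved rigidity of positively curved closed $C^{1,\alpha}$ surfaces in $\mathbb R^3$ for $\alpha>2/3$; see also Conti, De Lellis and Székelyhidi [CDS]. Pakzad [Pa] allowed nonnegative curvature, and Newell and Nguyen [NN] reached $C^1\cap W^{1+2/3,3}$. These theorems are two-dimensional and work by proving convexity. For flat metrics, developability is known for $C^{1,\alpha}$ surfaces [DP] and for $W^{2,2}$ hypersurfaces [LP].

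Some lower bound on the Hölder exponent is necessary, since Nash–Kuiper flexibility holds for exponents below $1/(2n-1)$, by Inauen [I].

### New results

The term *continuous curvature* is defined in §2. The condition holds whenever the metric is $C^2$ or one of the immersions is $C^2$.

**Theorem A.** *Let $f,\tilde f:M\to N$ be $C^{1,\alpha}$ immersions inducing the same metric, with continuous curvature. Suppose that every point has at least one tangent 2-plane of sectional curvature greater than $K$. Then $f$ and $\tilde f$ are congruent.*

This contains the theorem of [GS] for all $n\ge3$. It needs neither star-shapedness, nor embeddedness, nor a hemisphere.

For smooth metrics no sign condition is needed. Let $U\subset M$ be the open set where not all sectional curvatures equal $K$, and let $U_j$ be its connected components. For a hyperplane $P$, put
$$C_P=\{x\in M\setminus U:\ \text{the tangent hyperplane of $f$ at $x$ is }P\}.$$

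**Theorem B.** *Let $g$ be a smooth metric and $f,\tilde f:(M,g)\to N$ be $C^{1,\alpha}$ isometric immersions. If $K=1$, assume that $f(M)$ lies in an open hemisphere.*

*(a) For each $j$ there is a unique isometry $A_j$ of $N$ with $\tilde f=A_j\circ f$ on $U_j$.*

*(b) If all $A_j$ preserve orientation, or all reverse it, then $f$ and $\tilde f$ are congruent. In particular they are congruent if $U$ is connected.*

*(c) Suppose $A_j$ preserves orientation and $A_k$ reverses it. Let $p,q$ be points of the universal cover of $M$ lying over $U_j$ and $U_k$. Then for some hyperplane $P$ the preimage of $C_P$ separates $p$ from $q$.*

**Corollary C.** *Let $g$ and $f$ be as in Theorem B.*

*(i) Let $f_s$, $0\le s\le1$, be $C^{1,\alpha}$ isometric immersions with $f_0=f$ and with $s\mapsto f_s(x)$ continuous for each $x$. Then every $f_s$ is congruent to $f$.*

*(ii) Let $M$ be simply connected. Then $f$ is the only $C^{1,\alpha}$ isometric immersion of $(M,g)$ into $N$, up to congruence, if and only if no set $C_P$ separates two points of $U$.*

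To my knowledge these are the first rigidity theorems for general nonconvex closed hypersurfaces in this regularity class. We also prove a local Beez–Killing theorem with automatic smoothness (Proposition 5). We claim nothing new for $n=2$, and we do not claim that $2/3$ is optimal.

Sacksteder's hypothesis is not sufficient below $C^2$, as a classical reflection construction shows. The analytic hypersurface $z^2+(|x|^2-1)^2=2$ in $\mathbb R^n\times\mathbb R$ has no totally geodesic points. Reflecting the part $\{|x|<1,\ z>0\}$ in the hyperplane $z=\sqrt2$ gives a noncongruent $C^{1,1}$ isometric immersion. Corollary C(ii) says that such reflections are the only obstruction to rigidity.

## 2. Structure equations

### Hölder forms

Function spaces are local, and $C^{-t}=B^{-t}_{\infty,\infty}$. We use two standard facts (see [BCD, §2.8] and compare [BN]).

- Multiplication $C^s\times C^{-t}\to C^{-t}$ is continuous for $0<t<s<1$.
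- The map $(u,v)\mapsto du\wedge dv:=d(u\,dv)$ is continuous $C^s\times C^s\to C^{2s-2}$ for $1/2<s<1$.

To see the second, mollify at scale $2^{-k}$. The difference $du_{k+1}\wedge dv_{k+1}-du_k\wedge dv_k$ is $O(2^{k(2-2s)})$, and it is the differential of a form of size $O(2^{k(1-2s)})$. Now sum over $k$.

Since $\alpha>2-2\alpha$, finite sums $\sum c\,du$ and $\sum c\,du\wedge dv$ with $c,u,v\in C^\alpha$ are well-defined distributions. They can be multiplied by $C^\alpha$ functions and tested against $C^\alpha$ forms. They are the limits of the classical expressions whenever $c,u,v$ are approximated by $C^1$ functions in $C^s$, $2/3<s<\alpha$.

Hence the Leibniz rule, the chain rule and invariance under $C^{1,\alpha}$ coordinate changes hold for these forms. The wedge product of two such 1-forms does not depend on their representations, because $du\wedge\omega=d(u\omega)-u\,d\omega$.

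Identities between such forms restrict to affine planes, and to $C^1$ curves as identities of Young integrals. If $d\omega$ is continuous, Stokes' formula holds on triangles. Indeed, in each case the integrals are continuous under translation, and the identity holds after averaging over translations.

### The Gauss and Codazzi equations

The following parallels the two-dimensional treatments in [DP, NN]. Realize $N\subset\mathbb R^{n+2}$ as the sphere, the hyperboloid, or $\{x_0=1\}$. Its isometries then form a matrix group.

Let $f$ be a $C^{1,\alpha}$ immersion with local unit normal $\nu$. Take a $C^\alpha$ orthonormal frame $X_i$ on $M$ with coframe $\theta^i$, and put $e_i=df(X_i)$. The matrix $F=(f,e_1,\dots,e_n,\nu)$ is a $C^\alpha$ map into the isometry group. With summation over repeated indices,
$$df=\theta^ie_i,\qquad de_i=-K\theta^if+\omega_{ij}e_j+h_i\nu,\qquad d\nu=-h_ie_i, \tag{1}$$
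where $\omega_{ij}=-\omega_{ji}$. Differentiating gives
$$d\theta^i=\theta^j\wedge\omega_{ji},\qquad \theta^i\wedge h_i=0,\qquad dh_i=\omega_{ij}\wedge h_j,$$
$$h_i\wedge h_j=\omega_{ik}\wedge\omega_{kj}-d\omega_{ij}-K\theta^i\wedge\theta^j .$$

Thus $h=\theta^i\otimes h_i$ is a symmetric Codazzi tensor with coefficients in $C^{\alpha-1}$. The equation for $d\theta^i$ determines $\omega_{ij}$ by the usual linear algebra. Therefore
$$\mathcal R(X,Y):=h(X)\wedge h(Y)$$
depends only on the induced metric $g$.

We say that the curvature is *continuous* if $\mathcal R$ is. The sectional curvature of an orthonormal pair is then $K+\mathcal R(X,Y)(X,Y)$. This is the usual notion if $g\in C^2$ or $f\in C^2$. From now on $\mathcal R$ is continuous. Put
$$\Delta_x=\{X:\mathcal R_x(X,\cdot)=0\},\qquad M_2=\{\operatorname{codim}\Delta=2\},\qquad M_3=\{\operatorname{codim}\Delta\ge3\}.$$
Then $U=\{\mathcal R\ne0\}=M_2\cup M_3$, and $M_3$ is open.

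### Graph coordinates

Near any point, after an isometry of $N$, there are $C^{1,\alpha}$ coordinates $x$ in which $f$ is a positive multiple of $(1,x,w(x))$. Here $w\in C^{1,\alpha}$, $w(0)=0$ and $\nabla w(0)=0$. Affine subspaces in this projective chart of $N$ are totally geodesic. With $a=\nabla w$, (1) gives
$$h(\partial_i)=\lambda\,da_i,\qquad \mathcal R(\partial_i,\partial_j)=\lambda^2\,da_i\wedge da_j, \tag{2}$$
where $\lambda\in C^\alpha$ is nowhere zero. On a closed manifold these charts can be taken with uniform size and uniform bounds.

### Comparing two immersions

Suppose $f$ and $\tilde f$ induce the same metric. For each $x$, exactly two isometries of $N$ carry $(f(x),df_x)$ to $(\tilde f(x),d\tilde f_x)$. Let $Q^+(x)$ be the one preserving orientation and $Q^-(x)$ the other. Both maps $Q^\pm$ are $C^\alpha$ on $M$, and $(Q^+)^{-1}Q^-$ is the reflection in the tangent hyperplane of $f$.

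Locally the $Q^\pm$ are the maps $Q=\tilde FF^{-1}$ for the two choices of $\tilde\nu$. We have
$$dQ=\tilde F\,(\tilde F^{-1}d\tilde F-F^{-1}dF)\,F^{-1}, \tag{3}$$
and the only nonzero entries of the middle factor are $\pm(\tilde h_i-h_i)$. Define the relatively closed subset
$$\mathcal B=\{x\in U:\ \text{neither $Q^+$ nor $Q^-$ is constant near }x\}$$
of $U$.

**Lemma 1.** *On a connected open subset of $U\setminus\mathcal B$, one of $Q^\pm$ is constant.*

*Proof.* If both were constant on an open set, the tangent hyperplane would be constant there, so $\mathcal R=0$ there. Hence the open sets where $Q^+$ and $Q^-$ are locally constant partition $U\setminus\mathcal B$. ∎

## 3. Three lemmas

**Lemma 2.** *At a point of $M_3$, let $\mathcal L$ be the space of symmetric bilinear forms $b$ with*
$$b(X)\wedge\mathcal R(X,Y)=0\quad\text{for all }X,Y. \tag{4}$$
*Then $\dim\mathcal L\le1$. In particular, a solution of $b(X)\wedge b(Y)=\mathcal R(X,Y)$ is unique up to sign. At a point of $M_2$, the solutions of (4) are exactly the forms with $\Delta\subset\ker b$.*

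*Proof.* Let $b\in\mathcal L$ have rank at least 2. For generic $X,Y$, the nonzero form $\mathcal R(X,Y)$ is divisible by the independent forms $b(X)$ and $b(Y)$, so it is a multiple of their product. Rank exactly 2 would force $\operatorname{codim}\Delta=2$, so $b$ has rank at least 3.

Any $b'\in\mathcal L$ then satisfies $b'(X)\in\operatorname{span}(b(X),b(Y))$ for generic $X,Y$. Varying $Y$ gives $b'(X)\wedge b(X)=0$ for all $X$, so $b'$ is a multiple of $b$. If instead all elements of $\mathcal L$ have rank at most 1, they are proportional, because they are symmetric.

At a point of $M_2$ we have $\mathcal R=k\,\varpi\otimes\varpi$, where $k\neq0$ and $\varpi$ is the area form of $\Delta^\perp$. So (4) says that $b(X)\wedge\varpi=0$ for all $X$. ∎

**Lemma 3.** *Let $u=(u_1,u_2)$ be a $C^\alpha$ map on an open subset of $\mathbb R^d$, $d\ge2$. Suppose the $dx_1\wedge dx_2$ coefficient $J$ of $du_1\wedge du_2$ is continuous and positive. Then $u$ is not constant on any smooth hypersurface. If $d=2$, it is not constant on any continuum with more than one point.*

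*Proof.* We claim that $\{|u|<\delta\}$ has measure $O(\delta^{3/2})$ in each compact set. Suppose the bound $O(\delta^q)$ is known for some $q\le1$. It is trivial for $q=0$.

Take a smooth 1-form $\beta$ on $\mathbb R^2$ that equals the angular form for $|y|\ge2$ and has $d\beta=\psi\,dy_1\wedge dy_2$, with $\psi\ge0$ everywhere and $\psi>0$ for $|y|\le1$. For a cutoff $\chi\ge0$, put
$$I(\delta)=\int\chi\,\delta^{-2}\psi(u/\delta)J=-\int d\chi\wedge(u/\delta)^*\beta\wedge dx_3\wedge\dots\wedge dx_d .$$
The angular form is dilation invariant. So $I(\delta)-I(2\delta)$ is the last integral with $\beta$ replaced by a fixed form supported in $\{|y|\le4\}$.

Use a partition of unity on cubes of side $\varepsilon=\delta^{1/\alpha}$. Only cubes meeting $\{|u|\le4\delta\}$ contribute, and these lie in $\{|u|\le C\delta\}$. After rescaling such a cube to unit size, $u/\delta$ is bounded in $C^\alpha$, so the cube contributes $O(\varepsilon^{d-1})$. Thus
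$$|I(\delta)-I(2\delta)|\le C\delta^q/\varepsilon\le C\delta^{q-3/2}.$$
Dyadic summation gives $I(\delta)=O(\delta^{q-3/2})$, which yields the measure bound $O(\delta^{q+1/2})$. Three steps prove the claim.

It follows that the $\varepsilon$-neighbourhood of a compact part of a level set has measure $O(\varepsilon^{3\alpha/2})=o(\varepsilon)$. For a hypersurface or a planar continuum this measure is at least $c\varepsilon$. ∎

**Lemma 4.** *Let $v\in C^{1,\alpha}$ on a planar disc have continuous positive distributional Hessian determinant $J$. Then $v$ or $-v$ is strictly convex and solves $\det D^2v=J$ in the Alexandrov sense.*

*Proof.* We use the degree method of [CDS, Pa]. Let $u=\nabla v$, and let $D$ be a relatively compact open subset of the disc. Mollification gives
$$\int_D\psi(u)J=\int\psi\,\deg(u,D,\cdot)$$
for test functions $\psi$ supported off $u(\partial D)$. So the degree is positive at every point of $u(D)\setminus u(\partial D)$.

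By Lemma 3 the fibres of $u$ are totally disconnected. Hence each point has a neighbourhood $D$ whose boundary misses its fibre. If that fibre has $m$ distinct points in $D$, its part in $D$ splits into $m$ disjoint nonempty compact pieces, each contributing positive degree. So the fibres are discrete.

Thus each $x_0$ is an isolated critical point of $v-u(x_0)\cdot x$, of positive index. An isolated critical point of a $C^1$ function of two variables is either a strict local extremum, of index 1, or has index at most 0 [Po, pp. 591–595]. So $x_0$ is a strict extremum, say a minimum, on a small disc $D$.

For $y$ near $u(x_0)$ the degree on $D$ is 1. So $v-y\cdot x$ has exactly one critical point in $D$, which must be its minimum point. Hence the tangent planes at points near $x_0$ strictly support $v$ on $D$, and $v$ is strictly convex near $x_0$. By connectedness the sign is the same on the whole disc. Finally, the Hessian determinants of the mollifications converge both to $J$ and to the Monge–Ampère measure. ∎

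## 4. Proof of Theorem A

Here $U=M$. By Lemma 1 it suffices to show that the compact set $\mathcal B$ is empty.

**Step 1: Sobolev regularity.** Take graph coordinates at a point, chosen so that the plane spanned by $\partial_1,\partial_2$ has curvature greater than $K$. By (2), Lemma 4 applies to $w$ on a disc of fixed size in every nearby affine 2-plane. After changing the sign of $w$ if necessary, all these restrictions are strictly convex.

We use Caffarelli's estimate [C]. A convex Alexandrov solution of $\det D^2v=J$ with affine boundary values on a bounded convex domain, with $J$ continuous and positive, lies in $W^{2,p}_{\rm loc}$ for every $p<\infty$. The interior bounds depend only on $p$, the inner and outer radii of the domain, and the bounds and modulus of continuity of $J$.

Strict convexity on the central plane gives, on all nearby planes, sections of a fixed height that are compactly contained in the discs and contain a fixed smaller disc. The estimate is therefore uniform over these planes. By Fubini, $\partial_e^2w\in L^p$ near $0$ for an open set of directions $e$. So $w\in W^{2,p}$ for all $p<\infty$.

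The same holds for $\tilde f$, and the Gauss equation holds pointwise almost everywhere. Choose the local normals so that $h$ and $\tilde h$ are both positive definite, almost everywhere, on planes near the chosen one. Lemma 2 gives
$$\tilde h=h\ \text{ a.e. on }M_3,\qquad \ker\tilde h=\ker h=\Delta\ \text{ a.e. on }M_2 .$$
By (3), the corresponding map $Q$ is in $W^{1,p}$, with
$$dQ=0\ \text{ a.e. on }M_3,\qquad dQ|_\Delta=0\ \text{ a.e. on }M_2. \tag{5}$$
Since $\tilde h+h\ne0$ almost everywhere, $\mathcal B=\operatorname{supp}dQ$ in the chart.

**Step 2: $\mathcal B$ is a union of totally geodesic plaques.** We use a partial Legendre transform, in the spirit of Hartman and Nirenberg [HN]. Write $x=(x',t)\in\mathbb R^2\times\mathbb R^{n-2}$ and set
$$\Psi(x)=(y,t),\qquad y=\nabla_{x'}w .$$
By strict convexity $\Psi$ is a homeomorphism onto an open set. Its Jacobian lies between positive constants. Shrink the chart so that its image is a product of balls $D'\times D''$.

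Both $\Psi$ and $\Psi^{-1}$ are in $W^{1,p}$ for every $p<\infty$. For the inverse, mollify $w$. Concavity of $\det^{1/2}$ preserves the lower Jacobian bound, and the cofactor formula then bounds the inverses in $W^{1,p}$. Since $\Psi$ distorts measure by bounded factors, the chain rule applies to $Q\circ\Psi^{-1}$ and $a\circ\Psi^{-1}$.

Almost everywhere on $M_2$ we have $\ker dy=\Delta$. So (5) gives $\partial_tQ=0$ in the coordinates $(y,t)$, that is, $Q=Q(y)$. Put
$$Y=\{y:dQ(y)\ne0\},\qquad Y_0=\operatorname{supp}dQ\subset D'.$$
Then $\mathcal B$ corresponds to $Y_0\times D''$, and $Y_0$ has no isolated points.

By (5), almost every point of $Y\times D''$ lies in $M_2$, so $\partial_ta=0$ almost everywhere there. The function $w^*(y,t)=x'\cdot y-w$ is $C^1$, with
$$\nabla_yw^*=x',\qquad \nabla_tw^*=-(a_3,\dots,a_n).$$
Thus $w^*(y,\cdot)$ is affine for almost every $y\in Y$. For fixed $t_1,t_2$, the $C^1$ function
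$$y\mapsto w^*(y,t_1)+w^*(y,t_2)-2w^*\big(y,\tfrac{t_1+t_2}2\big)$$
vanishes almost everywhere on $Y$. So does its gradient, which by continuity vanishes on all of $Y_0$. Therefore, for every $y\in Y_0$, the map $t\mapsto x'(y,t)$ is affine and $a(y,\cdot)$ is constant.

So $f$ maps each *plaque* $\{y\}\times D''$, $y\in Y_0$, onto a piece of a totally geodesic $(n-2)$-dimensional submanifold, and the tangent hyperplane is constant along it. A plaque is exactly a level set of the tangent hyperplane in its chart, so plaques of overlapping charts agree locally. Plaques depend continuously on $y$ as affine maps. Since $\mathcal B$ is compact, geodesics along plaques extend for all time and depend continuously on their initial data.

**Step 3: conclusion.** Suppose $\mathcal B\neq\emptyset$. Since $n\geq3$, there is a complete unit speed geodesic $\gamma$ along plaques. For $K\le0$ the geodesic $f\circ\gamma$ is unbounded, which is impossible.

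Let $K=1$. Choose plaque geodesics $\gamma_k\to\gamma$, uniformly on $[0,\pi]$, that start in the same chart as $\gamma$ but in other plaques. Their constant tangent hyperplanes $P_k$ differ from that of $\gamma$.

For large $k$ and every $s\in[0,\pi]$, the points $\gamma_k(s)$ and $\gamma(s)$ lie in a common chart. The plaque of $\gamma_k(s)$ contains a point with the same $t$-coordinate as $\gamma(s)$. That point differs from $\gamma(s)$, because its tangent hyperplane is $P_k$. Strict convexity in $x'$ gives $f(\gamma(s))\notin P_k$. But a closed half great circle meets every hyperplane of the sphere. This contradiction proves Theorem A. ∎

## 5. The curved set: proof of Theorem B(a)

From now on $g$ is smooth. We first show that the distribution $h$ satisfies the linear system (4).

Let $u,v$ be two linear functionals on $\mathbb R^{n+2}$ applied to $\nu$. By (1), $du=-h(X)$ and $dv=-h(Y)$, where the $C^\alpha$ fields $X,Y$ are the tangential parts of the functionals. So $\Omega=du\wedge dv=\mathcal R(X,Y)$ has $C^\alpha$ coefficients. Both $\Omega$ and $u\Omega=d(u^2/2)\wedge dv$ are closed. The Leibniz rule for $C^\alpha$ factors gives $du\wedge\Omega=0$. Polarizing in $u$ and taking combinations with $C^\alpha$ coefficients, we obtain
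$$h(X)\wedge\mathcal R(X,Y)=0\quad\text{for all smooth fields }X,Y. \tag{6}$$

**Proposition 5.** *A $C^{1,\alpha}$ isometric immersion of a smooth metric into $N$ is smooth on $M_3$. Any two such immersions satisfy $\tilde h=\pm h$ there. No compactness is needed.*

*Proof.* Let $x_0\in M_3$. The system (6) has smooth coefficients, and by Lemma 2 its kernel at $x_0$ has dimension at most one. Solving for all but one component of $h$, we get $h=\mu b$ near $x_0$. Here $b$ is a smooth nowhere vanishing symmetric tensor and $\mu\in C^{\alpha-1}$.

Let $O=\{\operatorname{rank}b\ge2\}$. On $O$ the map $\xi\mapsto(\xi\wedge b(X))_X$ is injective. So the Codazzi equation gives $d\mu=\mu\sigma$ with $\sigma$ a smooth 1-form, and $\mu$ is smooth on $O$. The set $O$ is dense: on an open set where $b$ has rank one, $h$ annihilates a smooth hyperplane field, which forces $\mathcal R=0$.

Suppose $x_0\notin O$. Take $y\in O$ close to $x_0$, and let $r$ be its distance to the complement of $O$. On $B(y,r)$ the $2\times2$ minors of $b$ are $O(r)$. Since $|\mathcal R|\ge c$, the Gauss equation gives $|\mu|\ge cr^{-1/2}$ on this ball, with constant sign. But averages of $\mu\in C^{\alpha-1}$ against a bump of radius $r$ are $O(r^{\alpha-1})$. This is a contradiction as $y\to x_0$.

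So $h$ is smooth near $x_0$, and $f$ is smooth by (1). Lemma 2 gives $\tilde h=\pm h$. ∎

In particular $\mathcal B\subset M_2$. We now show that $\mathcal B=\emptyset$.

On $M_2$ the Ricci contraction of $\mathcal R$ has a double nonzero eigenvalue and kernel $\Delta$. Near a point of $M_2$, its $n-2$ small eigenvalues therefore define a smooth subbundle $E$, with $E=\Delta$ on $M_2$.

**Step 1.** *We have $h(E,E^\perp)=0$, and $h|_E$ is continuous and vanishes on $M_2$.*

Let $h'=h|_{E^\perp}$, and let $h''$ denote the remaining components. By Lemma 2 we can solve (6) locally as $h''=mh'$, where the matrix $m$ is smooth and vanishes on $M_2$.

On $M_3$ the smooth tensor $h$ commutes with the Ricci contraction $(\operatorname{tr}h)h-h^2$, so it preserves $E$ and $E^\perp$. Let $\kappa_1,\kappa_2$ be its eigenvalues on $E^\perp$, with $|\kappa_1|\ge|\kappa_2|$. As one approaches a point of $M_2$, the product $\kappa_1\kappa_2$ stays away from zero, while $\kappa_1\kappa_j\to0$ for $j\ge3$. So $\kappa_j\to0$. Thus $h''|_{M_3}$ extends continuously by zero to $M_2$.

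It remains to exclude a singular part of $h''$ on $M_2$. Let $\chi_\delta=\chi(\operatorname{dist}(\cdot,M_2)/\delta)$, where $\chi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The matrices $\chi_\delta m$ are uniformly Lipschitz and converge uniformly to $m$, hence also in $C^{1/2}$. Therefore $\chi_\delta h''=(\chi_\delta m)h'\to h''$ as distributions. So $h''$ equals that continuous extension.

**Step 2.** *If $x_0\in\mathcal B$ and $X$ is a smooth unit section of $E$, the integral curve of $X$ through $x_0$ stays in $\mathcal B$ for a short time.*

Let $\eta=\tilde h-h$, for either choice of $\tilde\nu$. For sections $Y,Z$ of $E^\perp$, the Codazzi equation and $\eta(X,Z)=0$ give
$$(\nabla_X\eta)(Y,Z)=-\eta(\nabla_YX,Z)-\eta(X,\nabla_YZ).$$
In a flow box for $X$, this is a linear ordinary differential equation for $\eta'$ with smooth coefficients. Its source is a smooth linear expression in the continuous tensor $\eta''$.

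Suppose $\eta$ vanishes near some point of the flow line through $x_0$. On a thin tube around this line, $\eta'$ is then given by variation of constants, so $|\eta|\le C\sup|\eta''|$. By Step 1 the right side is as small as we please if the box is small.

At each point of $M_3$, either $\eta=0$ or $|\eta|=2|h|\ge c$. So $\eta=0$ on the part of the tube in $M_3$. Then $\eta''=0$ on the whole tube, and hence $\eta'=0$ too. By (3) this contradicts $x_0\in\mathcal B$.

**Step 3.** *A smooth function that vanishes on $\mathcal B$ near $x_0\in\mathcal B$ has zero differential at $x_0$.*

Otherwise $\mathcal B$ lies locally in a smooth hypersurface $\Sigma$. By Lemma 1, one of $Q^\pm$ is constant on each side of $\Sigma$. If it is the same map on both sides, continuity gives $x_0\notin\mathcal B$. If not, both maps are constant on $\Sigma$, so $\nu$ is constant on $\Sigma$. Since $\mathcal R(x_0)\ne0$, this contradicts Lemma 3, applied to two suitable components of $\nu$.

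**Step 4.** We can now run the classical completeness argument for nullity leaves (see [DT]) on $\mathcal B$, although $\mathcal B$ need not be open.

Let $Y_1,Y_2$ be an orthonormal frame of $E^\perp$, with area form $\varpi$, and let $k=\mathcal R(Y_1,Y_2)(Y_1,Y_2)$. By Step 3, $\mathcal R-k\,\varpi\otimes\varpi$ vanishes on $\mathcal B$ together with its first derivatives. So $k\,\varpi\otimes\varpi$ satisfies the second Bianchi identity at points of $\mathcal B$.

Let $X,X'$ be sections of $E$, and define $T_XY=(\nabla_YX)^\perp$ for $Y\in E^\perp$. Evaluating the Bianchi identity on $(X,Y_1,Y_2;X',Y_i)$ and on $(X,Y_1,Y_2;Y_1,Y_2)$ gives
$$(\nabla_XX')^\perp=0,\qquad Xk=-k\operatorname{tr}T_X\qquad\text{on }\mathcal B. \tag{7}$$
By Step 3 again, the derivatives of $(\nabla_XX')^\perp$ vanish on $\mathcal B$.

Suppose $x_0\in\mathcal B$. Starting from a unit vector of $E_{x_0}$, solve $\gamma'\in E$, $(\nabla_{\gamma'}\gamma')^E=0$. Extend $\gamma'$ locally to a unit section $X$ of $E$. By Step 2 and (7), for a short time $\gamma$ is a geodesic in $\mathcal B$ along which $E$ is parallel.

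Take $Y\in E^\perp$ parallel along $\gamma$. Along $\gamma$ we have
$$\nabla_X\nabla_YX-\nabla_Y\nabla_XX-\nabla_{[X,Y]}X=-KY.$$
The middle term has no $E^\perp$ component, because $(\nabla_XX)^E$ vanishes along $\gamma$ and $(\nabla_XX)^\perp$ has zero derivative there. Projecting to $E^\perp$, we find that $T=T_{\gamma'}$ satisfies
$$T'=-T^2-K\,\mathrm{Id}.$$
Let $J'=TJ$ with $J(0)=\mathrm{Id}$. Then $J''=-KJ$, and $k\det J$ is constant by (7). So $|k|$ is bounded away from zero on bounded time intervals.

A finite endpoint of $\gamma$ therefore lies in $U$, hence in $\mathcal B$, and its velocity lies in $\Delta$. So the whole geodesic $\gamma:\mathbb R\to M$ lies in $\mathcal B$ and is tangent to $\Delta$.

By (1),
$$X(df(X))=df(\nabla_XX)-Kf+h(X,X)\nu .$$
The right side is continuous by Step 1, so this identity holds classically on each flow line. Along $\gamma$ it reads $(f\circ\gamma)''=-Kf\circ\gamma$. So the compact set $f(M)$ contains a complete geodesic of $N$. This is impossible in Euclidean space, hyperbolic space or an open hemisphere.

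Hence $\mathcal B=\emptyset$, and Lemma 1 gives $A_j$. The set $f(U_j)$ lies in no hyperplane, so it spans $\mathbb R^{n+2}$. Thus $A_j$ is unique. This proves (a). ∎

## 6. Almost flat graphs

The set $M\setminus U$ may be complicated, and $U$ may have infinitely many components. To handle this we prove a quantitative developability theorem. The use of separating level sets is inspired by Züst's factorization of Hölder maps through trees [Z]. We need a standard consequence of unicoherence:

**(T)** If a closed subset of a simply connected manifold separates two points, then so does some connected closed subset of it.

**Lemma 6.** *There are $L_0\in\mathbb N$ and $\tau_0>0$, depending only on $n$ and $\alpha$, with the following property. Let $0<\tau<\tau_0$, $w\in C^{1,\alpha}(B_3)$ and $a=\nabla w$, with $[a]_\alpha\le1$. Suppose the forms $da_i\wedge da_j$ are continuous and bounded by $\tau^{L_0}$. If $x_\pm\in B_1$ and $|a(x_+)-a(x_-)|\ge\tau$, then some affine hyperplane $H\subset\mathbb R^n$ meets the segment $[x_-,x_+]$ and satisfies $\operatorname{osc}_{H\cap B_1}a\le\tau$.*

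*Proof.* Normalize $w(0)=0$ and $a(0)=0$. We work in $B=B_2$ and put
$$m=\lceil\tau^{-16n}\rceil,\qquad \rho=m^{-2},\qquad \sigma=(\tau/10)^{1/\alpha}.$$
Let $G=(w-x\cdot a,\ a)$. We identify $G(x)$ with the affine function tangent to $w$ at $x$. Since $d(w-x\cdot a)=-x\cdot da$, all the forms $dG_i\wedge dG_j$ are $O(\tau^{L_0})$. Stokes' formula on a cone gives
$$\Big|\oint_\Gamma G^*\beta\Big|\le C\tau^{L_0}\|d\beta\|_\infty\operatorname{length}\Gamma \tag{8}$$
for every closed polygon $\Gamma\subset B$ and every smooth 1-form $\beta$ on $\mathbb R^{n+1}$.

*Separating sets.* Let $e$ be the unit vector along $a(x_+)-a(x_-)$. In the middle third of $[e\cdot a(x_-),e\cdot a(x_+)]$ choose numbers $t_1,\dots,t_m$ at least $\tau/(3m)$ apart.

For each $k$, take a smooth function of the coordinate $e\cdot a$ that rises from 0 to 1 across $[t_k-\rho,t_k+\rho]$. Over the bounded range of $G$, split its differential into $O(\rho^{-n-1})$ forms $\beta$, each supported in a ball of radius $\rho$ and with $|d\beta|\le C\rho^{-2}$. One of them satisfies
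$$\Big|\int_{[x_-,x_+]}G^*\beta\Big|\ge c\rho^{n+1}.$$
Let $\ell_k$ be the centre of its ball, viewed as an affine function, and put
$$E_k=\{x\in B:|G(x)-\ell_k|\le2\rho\}.$$
The sets $E_k$ are disjoint and miss the balls $B(x_\pm,\sigma)$. Also $|\nabla\ell_j-\nabla\ell_k|\ge\tau/(4m)$ for $j\ne k$.

Each $E_k$ separates $x_-$ from $x_+$ in $B$. If not, take a path joining them in $B\setminus E_k$. Following a chain of distinct grid cubes of side $c\rho^{1/\alpha}$ that meet the path, we get a polygon from $x_-$ to $x_+$, of length $O(\rho^{-n/\alpha})$, on which $G^*\beta=0$. Then (8) gives $\rho^{n+1}\le C\tau^{L_0}\rho^{-2-n/\alpha}$. This is false once $L_0$ is large and $\tau$ is small.

*A thin layer.* By (T), choose connected closed sets $F_k\subset E_k$ separating $x_-$ from $x_+$. Let $W_k$ be the component of $B\setminus F_k$ containing $x_-$.

These sets are nested. Indeed, if $F_j\not\subset W_k$, then $F_j$ misses $W_k$, so $W_k\subset W_j$. The inclusions $F_j\subset W_k$ and $F_k\subset W_j$ cannot both hold, since $W_j\cup W_k$ would then be open and closed in $B$ without containing $x_+$.

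Renumber so that the $W_k$ increase. Choose $k$ such that $S=W_{k+1}\setminus W_k$ has measure at most $C/m$. Put $W=W_k$ and $H=\{\ell_k=\ell_{k+1}\}$. For $p\in E_k$ and $q\in E_{k+1}$, Taylor's formula gives
$$|\ell_k(p)-\ell_{k+1}(p)|\le|p-q|^{1+\alpha}+C\rho.$$
Since $1+\alpha>5/3$, it follows that
$$|p-q|\le m^{-3/4}\ \Longrightarrow\ \operatorname{dist}(p,H)\le \delta:=Cm^{-1/4}/\tau . \tag{9}$$

*The layer is straight.* Call $(x,y)\in B\times B$ good if $x,y\notin S$ and $[x,y]\cap S$ has length at most $m^{-3/4}$. The integral of this length over $B\times B$ is at most $C|S|$. So the pairs that are not good have measure at most $Cm^{-1/4}$.

If $(x,y)$ is good, $x\in W$ and $y\notin W$, then $[x,y]$ contains an interval in $S$ running from $\partial W_k$ to $\partial W_{k+1}$. By (9), $[x,y]$ meets the slab $\{\operatorname{dist}(\cdot,H)\le \delta\}$. The two parts $B^\pm$ of $B$ outside the slab are convex, so
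$$|B^\pm\cap W|\,|B^\pm\setminus W|\le Cm^{-1/4}.$$
Thus each of $B^\pm$ lies inside $W$ or outside $W$, up to measure $Cm^{-1/8}$.

Both $m^{-1/8}$ and $\delta$ are $o(\sigma^n)$ as $\tau\to0$. Moreover $W$ contains $B(x_-,\sigma)$ and misses $B(x_+,\sigma)$. Hence $W$ agrees, up to measure $o(\sigma^n)$, with the part of $B$ on one side of $H$, and $x_\pm$ lie on opposite sides of $H$.

For $y\in H\cap B_1$, the ball $B(y,\sigma)$ therefore meets both $W$ and its complement, so it meets $E_k$. This gives $|a(y)-\nabla\ell_k|\le\tau/10+2\rho\le\tau/2$. ∎

We return to the immersions of Theorem B.

**Lemma 7.** *There are $L\in\mathbb N$ and $C$ such that the following holds for all small $r$. If $|\mathcal R|\le r^L$ on the ball $B(x,r)\subset M$, then there are $t\in(0,r]$ and a unit speed geodesic $\gamma:[-t,t]\to M$ with $\gamma(0)=x$ such that:*

- *$Q^+$ and $Q^-$ oscillate by at most $Ct^4$ along $\gamma$;*
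- *$f\circ\gamma$ is within $Ct^4$ of the geodesic of $N$ with the same initial data.*

*Proof.* We start with an estimate. Let $c$ be a short unit speed $C^1$ curve along which $\nu$ oscillates by $O(\varepsilon)$. Interpolation gives $[\nu\circ c]_{1/2}\le C\varepsilon^{1-1/(2\alpha)}\le C\varepsilon^{1/4}$. Since $h_i=-\langle e_i,d\nu\rangle$, the estimate for Young integrals gives
$$\Big|\int\varphi\,h_i\Big|\le C\|\varphi\|_{C^\alpha}\,\varepsilon^{1/4}\quad\text{on every subarc of }c. \tag{10}$$

*Choice of scale.* Use graph coordinates for $f$ at $x$. Put
$$t_1=r^3,\qquad t_2=t_1^{200},\qquad t_3=t_2^{200},\qquad \tau=t_3^{100},$$
and fix $L$ so that $r^L=\tau^{L_0}$. By (2), Lemma 6 applies to $r^{-2}w(r^2\,\cdot)$. Call $t_i$ *good for $f$* if $|a|\le t_i^{100}$ on $H\cap B_{2t_i}$ for some linear hyperplane $H\subset\mathbb R^n=T_xM$.

If $t_j$ is not good, then $|a|>\tau$ somewhere in $B_{2t_j}$. Lemma 6 gives an affine hyperplane meeting $B_{2t_j}$, on whose intersection with $B_{r^2}$ the map $a$ oscillates by at most $\tau$. On the parallel linear hyperplane, $|a|\le\tau+Ct_j^\alpha$ within $B_{r^2/2}$. So every $t_i$ with $i<j$ is good.

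Hence at most one of the three scales fails for $f$, and at most one fails for $\tilde f$. Fix a scale $t$ that is good for both, with hyperplanes $H,\tilde H\subset T_xM$. Since $n\ge3$, there is a unit vector $v\in H\cap\tilde H$. Let $\gamma(s)=\exp_x(sv)$ and $\varepsilon=t^{100}$.

*Comparison with $\gamma$.* Let $c:[-t,t]\to M$ be the unit speed curve over the line $\mathbb Rv$ in the graph chart of $f$. Then $\nu$ oscillates by $O(\varepsilon)$ along $c$. Also $f\circ c$ is $O(\varepsilon)$-close in $C^1$ to the geodesic $\zeta$ of $N$ with initial velocity $df(v)$.

Take the frame $X_i$ parallel along $c$. By (1),
$$d\langle\zeta',e_i\rangle=O(\varepsilon)\,ds+\langle\zeta',\nu\rangle h_i .$$
By (10), the components of $c'$ in this frame are constant up to $O(\varepsilon^{1/4})$. Gronwall's inequality on the frame bundle shows that $c$ is within $C\varepsilon^{1/4}$ of $\gamma$.

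So $\nu$ oscillates along $\gamma$ by at most $C\varepsilon^{\alpha/4}\le t^{16}$. The same argument applies to $\tilde\nu$. Now apply (10) along $\gamma$, with $t^{16}$ in place of $\varepsilon$. The first assertion follows from (3), and the second from (1). ∎

## 7. Proofs of Theorem B(b), (c) and Corollary C

Let $\Phi$ be a smooth function with positive definite Hessian near $f(M)$. Take $|x|^2$ in Euclidean space, $x_0$ on the hyperboloid, and $-x_0$ on the hemisphere $\{x_0>0\}$.

Call a component $U_j$ *$r$-large* if $|\mathcal R|>r^L$ somewhere on it. Let $\mathcal A_r$ be the set of the isometries $A_j$ belonging to $r$-large components.

**Counting.** We claim that
$$\#\mathcal A_r\le Cr^{-1/3}. \tag{11}$$
We use polynomial approximation, as in Yomdin's quantitative Sard theory [Y]. Cover $M$ by $O(r^{-1/3})$ coordinate cubes of side $r^{1/(3n)}$. On each cube, $|\mathcal R|^2$ differs by $o(r^{2L})$ from its Taylor polynomial $\Pi$ of degree $6nL$.

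The subset $\{\Pi>r^{2L}/2\}$ of the cube therefore lies in $U$ and contains every point of the cube where $|\mathcal R|>r^L$. By the Oleinik–Petrovskii–Thom–Milnor bound for semialgebraic sets, its number of components is bounded in terms of $n$ and $L$. This proves (11).

**A maximum principle.** Measure distances between isometries in a matrix norm, and put
$$D(x)=\min_\pm\operatorname{dist}(Q^\pm(x),\mathcal A_r).$$
If all $A_j$ preserve orientation, use instead $D=\operatorname{dist}(Q^+,\mathcal A_r)$. If all reverse it, use $D=\operatorname{dist}(Q^-,\mathcal A_r)$. In every case $D$ vanishes on the $r$-large components, and its $C^\alpha$ seminorm is bounded independently of $r$.

Let $x$ maximize $D+r\,\Phi\circ f$. Suppose $|\mathcal R|\le r^L$ on $B(x,r)$, and take $\gamma$ and $t\le r$ from Lemma 7. The second difference of $D+r\,\Phi\circ f$ at $\gamma(-t),x,\gamma(t)$ is at least $crt^2-Ct^4$. This is positive for small $r$, contradicting maximality. (The same argument with $D=0$ shows that $U\ne\emptyset$. So $\mathcal A_r$ is nonempty for small $r$, and $D$ is well defined.)

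Thus $x$ is within distance $r$ of an $r$-large component, and $D(x)\le Cr^\alpha$. By maximality,
$$D\le C_1r^\alpha\quad\text{on all of }M, \tag{12}$$
with $C_1$ independent of $r$. By (11), we also have:

$(*)$ Every connected subset of the closed $C_1r^\alpha$-neighbourhood of $\mathcal A_r$ has diameter $O(r^{\alpha-1/3})$.

**Proof of (b).** Suppose all $A_j$ preserve orientation. By (12) and $(*)$, the connected set $Q^+(M)$ has diameter $O(r^{\alpha-1/3})$ for every small $r$. So $Q^+$ is constant, and $\tilde f=Q^+\circ f$. The other case is the same with $Q^-$. ∎

**Proof of (c).** Give each component $U_i$ the sign $+$ or $-$ according as $A_i$ preserves or reverses orientation. Let $Z_r^\pm$ be the set $\{\operatorname{dist}(Q^\pm,\mathcal A_r)\le C_1r^\alpha\}$ with the $r$-large components of the opposite sign removed. These two closed sets cover $M$, by (12). Their intersection $Z_r$ misses all $r$-large components, so $|\mathcal R|\le r^L$ on $Z_r$.

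For small $r$ the components $U_j$ and $U_k$ are $r$-large, with $U_j\subset Z_r^+$ and $U_k\subset Z_r^-$. So every path between them meets $Z_r$. By (T), some connected subset $S_r$ of the preimage of $Z_r$ in the universal cover separates $p$ from $q$.

By $(*)$, the oscillations of both $Q^\pm$ on $S_r$ tend to zero. So does that of the reflection $(Q^+)^{-1}Q^-$. Along a sequence $r\to0$, the tangent hyperplanes at the points of $S_r$ therefore converge uniformly to a single hyperplane $P$.

Any path from $p$ to $q$ meets every $S_r$. A limit of such intersection points lies on the path, has $\mathcal R=0$, and has tangent hyperplane $P$. So the path meets the preimage of $C_P$. ∎

**Proof of Corollary C.** (i) By (a), $f_s=A_j(s)\circ f$ on $U_j$. Since $f(U_j)$ spans $\mathbb R^{n+2}$, the matrix $A_j(s)$ is continuous in $s$, and $A_j(0)=\mathrm{Id}$. So every $A_j(s)$ preserves orientation, and (b) applies.

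(ii) If a noncongruent $\tilde f$ exists, then (b) and (c) give a set $C_P$ separating two points of $U$.

Conversely, suppose $C_P$ separates $p,q\in U$. Let $W$ be the component of $M\setminus C_P$ containing $p$, and let $\sigma_P$ be the reflection in $P$. Define $\tilde f=\sigma_P\circ f$ on $W$ and $\tilde f=f$ elsewhere. The maps $f$ and $\sigma_P\circ f$ agree to first order on $\partial W\subset C_P$, so $\tilde f$ is a $C^{1,\alpha}$ isometric immersion. The isometries given by (a) are $\sigma_P$ at $p$ and the identity at $q$. By their uniqueness, $\tilde f$ is not congruent to $f$. ∎
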